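\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bchi}{\bar\chi}
\newcommand{\brho}{\bar\rho}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\result}[2]{\medskip\noindent\textbf{(#1)} \emph{#2}\medskip}

\begin{document}

\begin{center}
{\Large\bf Absolute vacuum stability and exact Higgs mass bounds in the supersymmetric economical 3-3-1 model with $B/\mu$-type terms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Higgs potential of the supersymmetric economical 3-3-1 model (SUSYE331) consists of $D$-terms and quadratic terms. We prove that in every potential of this kind, for any compact gauge group and any Higgs representation, a stationary point without tachyons is a global minimum. We also derive a sum rule which extends the tree-level bound $m_h\le m_Z$ to such models. For the SUSYE331, four explicit inequalities on the Lagrangian parameters decide whether the desired vacuum is the ground state. The lightest CP-even mass is bounded from both sides to all orders in $m_W/m_X$. The soft parameters need not lie at the $\mathrm{SU(3)}_L$ scale $m_X$, as previously concluded: the sharp tree-level lower bound on their scale is $(m_{H^0_1}m_X^2)^{1/3}$. The stability of the vacuum survives the leading top and exotic quark loops, and the exotic loops raise the light Higgs mass by an amount that we calculate.
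\end{abstract}

PACS number(s): 12.60.Jv, 12.60.Fr, 11.15.Ex

\section{Introduction}

The Higgs boson found near 125 GeV \cite{lhc} poses two questions for any supersymmetric (SUSY) model: whether the vacuum assumed in the model is its ground state, and how heavy the lightest scalar can be in that vacuum. For the tree-level Higgs potential of the minimal supersymmetric standard model (MSSM) both answers are known. The electroweak minimum is global \cite{maniatis}, and $m_h\le m_Z|\cos2\beta|$ \cite{martin}.

Less is known for larger gauge groups. The supersymmetric economical 3-3-1 model (SUSYE331) \cite{susyec} has four Higgs multiplets of $\mathrm{SU(3)}_L$, hence 24 real fields. Binh, Hue, Huong and Long \cite{binh} analyzed its potential with $B/\mu$-type terms. They obtained the CP-odd masses, the relation $m^2_{H^\pm}=m^2_{A_1}+m_W^2$ and the condition for the absence of charged tachyons. Expanding in $\epsilon=m_W^2/m_X^2$, they found a light Higgs of mass $m_Z|c_{2\gamma}|$. They also concluded that the soft parameters must lie at the $\mathrm{SU(3)}_L$ scale. The same conclusion was drawn for the SUSY reduced minimal 3-3-1 model \cite{hue}, where a numerical scan had given $m_h<90$ GeV at tree level \cite{ferreira}. We return to this Higgs sector for three reasons.
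\begin{itemize}
\item First, these analyses are local, and positive squared masses do not in general exclude a deeper minimum. Global minima of non-SUSY 3-3-1 potentials have been studied with orbit space methods \cite{giraldo,kannike}, and with three triplets the electroweak vacuum can be metastable \cite{kannike}.
\item Second, the CP-even masses in \cite{binh} are approximate, and only two scales, $m_W$ and $m_X$, were tried for the soft parameters. The general upper bounds \cite{general} are exact, but they grow with the extra gauge couplings. For the SUSYE331 they allow $112\,|c_{2\gamma}|$ GeV.
\item Third, Ref.~\cite{binh} suggested that exotic quark loops might raise the light Higgs mass, and left the question open.
\end{itemize}

Our main result is that a potential made of $D$-terms and arbitrary gauge-invariant quadratic terms has no false vacuum. Besides the MSSM, the closest earlier results known to us concern an MSSM-like potential with several pairs of fields \cite{romanino}, and the norm square of a moment map on a compact phase space \cite{kirwan}. The proof given here allows any gauge group, representation and $B$-terms. It adapts the argument by which Weinberg showed that the unitary gauge exists \cite{weinberg}.

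The model is reviewed in Sect.~\ref{model}. The results for a general gauge group are proved in Sect.~\ref{general}, with one step deferred to the Appendix. In Sect.~\ref{sector} we find when the SUSYE331 has the desired ground state. Sect.~\ref{masses} gives the bounds on the Higgs masses and on the soft scale, and Sect.~\ref{loops} treats the quark loops. All statements before Sect.~\ref{loops} are at tree level. As in \cite{binh}, squark and slepton fields are set to zero, so minima in those directions are outside our scope.

\section{\label{model}A review of the model}

Under $\mathrm{SU(3)}_L\times\mathrm{U(1)}_X$ the Higgs fields transform as
\[
\chi\sim(3,-\tfrac13),\quad \chi'\sim(3^*,\tfrac13),\quad
\rho\sim(3,\tfrac23),\quad \rho'\sim(3^*,-\tfrac23).
\]
We use the triplets $\bchi=\chi'^*$ and $\brho=\rho'^*$, and the bilinears
\begin{gather}
M=\frac{g^2}{2}\left(\chi\chi^\dagger-\bchi\bchi^\dagger+\rho\rho^\dagger-\brho\brho^\dagger\right),\nonumber\\
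x=\frac{g^2}{2}\left(\chi^\dagger\chi-\bchi^\dagger\bchi\right),\qquad
y=\frac{g^2}{2}\left(\rho^\dagger\rho-\brho^\dagger\brho\right).
\end{gather}
The Gell-Mann matrices obey $\sum_b(\tr\lambda^bM)^2=2\tr M^2-\frac23(\tr M)^2$, and $\tr M=x+y$. So the potential of \cite{binh} is $V=V_2+V_D$, with
\begin{align}
V_2&=a_\chi\chi^\dagger\chi+a_{\chi'}\bchi^\dagger\bchi-b_\chi(\chi^\dagger\bchi+\mathrm{H.c.})+(\chi\to\rho),\label{V2}\\
g^2V_D&=\tr M^2-\frac13(x+y)^2+\frac{t^2}{27}(2y-x)^2\nonumber\\
&=2h_W^2\left(c_W^2x^2-xy+y^2\right)+\tr M^2-x^2-y^2.\label{VD}
\end{align}
Here $a_\chi=\frac14\mu_\chi^2+m_\chi^2$ and $a_{\chi'}=\frac14\mu_\chi^2+m_{\chi'}^2$, and likewise for $\rho$. The weak angle is defined by
\[
t^2=\frac{g'^2}{g^2}=18s_W^2h_W^2,\qquad h_W^2=\frac1{3-4s_W^2}=\frac1{4c_W^2-1}.
\]
We write $s_\theta,c_\theta,t_\theta$ for the sine, cosine and tangent of $\theta$. We assume the boundedness conditions of \cite{binh} in their strict form,
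\be
0<2b_\rho<m^2_{A_1}\equiv a_\rho+a_{\rho'},\qquad
0<2b_\chi<m^2_{A_2}\equiv a_\chi+a_{\chi'}.\label{bfb}
\ee

These conditions make $V_2$ positive on all $D$-flat directions. Indeed, $V_D=0$ means that $M$ is proportional to the identity and $2y=x$. The matrix $M$ is a difference of two positive semidefinite matrices of rank at most two, so it cannot be definite. Hence $M=0$ and $x=y=0$, which gives
\be
V_2\ge(m^2_{A_2}-2b_\chi)\chi^\dagger\chi+(m^2_{A_1}-2b_\rho)\rho^\dagger\rho>0\label{flat}
\ee
unless all fields vanish.

The vacuum expectation values (VEVs) of \cite{binh} satisfy $u/u'=w/w'$. A gauge rotation in the $(1,3)$ plane, which commutes with the electric charge, removes $u$ and $u'$. In terms of the unit vectors $e_i$ the desired vacuum is then
\be
(\chi,\bchi)=\frac{\sqrt2\,m_X}{g}\,(s_\beta e_3,\,c_\beta e_3),\qquad
(\rho,\brho)=\frac{\sqrt2\,m_W}{g}\,(s_\gamma e_2,\,c_\gamma e_2),\label{vev}
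\ee
with $m_X,m_W>0$ and $0<\beta,\gamma<\pi/2$. We also define
\[
m_Y^2=m_X^2+m_W^2,\qquad \bar m_Z=m_W/c_W,\qquad \bar m_{Z'}=2h_Wc_Wm_X .
\]
The last two equal the physical masses $m_Z$ and $m_{Z'}$ at leading order in $\epsilon$.

\section{\label{general}Scalar potential for a general gauge group}

Let a compact connected gauge group $G$ act unitarily on scalar fields $\phi\in\mathbb C^n$. The Hermitian generators $T^a$ include the gauge couplings and refer to canonically normalized gauge fields. We write $T_\xi=\xi^aT^a$ and use the real scalar product $\sca{u}{v}=\re u^\dagger v$. Consider
\be
V(\phi)=\sca{\phi}{A\phi}+\frac12D^aD^a,\qquad D^a(\phi)=\phi^\dagger T^a\phi+k^a.\label{Vgen}
\ee
The operator $A$ is real-linear, symmetric and commutes with $G$. It describes arbitrary $\mu$-terms, soft masses and complex $B$-terms. The constants $k^a$ are Fayet--Iliopoulos terms of the $\mathrm{U(1)}$ factors. The Higgs potential of any renormalizable softly broken SUSY model has this form if it has no linear or trilinear terms in the Higgs fields alone, either in the superpotential or among the soft terms.

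\subsection{Absence of false vacua}

Let $\phi_0$ be a stationary point and define
\be
D_0=D(\phi_0),\qquad \cQ=A+T_{D_0}.
\ee
Stationarity means $\cQ\phi_0=0$. Writing $\frac12D^2=\frac12(D-D_0)^2+D\cdot D_0-\frac12D_0^2$ gives the exact identity
\be
V(\phi)-V(\phi_0)=\sca{\phi}{\cQ\phi}+\frac12\left|D(\phi)-D_0\right|^2.\label{identity}
\ee
For $\phi=\phi_0+\delta$, the part of second order in $\delta$ is
\be
\sca{\delta}{\cM^2\delta}=\sca{\delta}{\cQ\delta}+2\sum_a\sca{T^a\phi_0}{\delta}^2.\label{hessian}
\ee
The eigenvalues of the symmetric operator $\cM^2$ are the squared scalar masses.

\result{I}{If $\cM^2$ has no negative eigenvalue, then $\phi_0$ is a global minimum of (\ref{Vgen}). Every global minimum is then gauge equivalent to some $\phi_1$ with $D(\phi_1)=D_0$ and $\cQ\phi_1=0$.}

The identity (\ref{identity}) alone does not prove this, because $\cQ$ has negative eigenvalues even in the MSSM. We avoid them by a choice of gauge. Consider the real linear subspace
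\[
\mathcal N=\{\delta:\ \sca{T^a\phi_0}{\delta}=0\ \text{for all }a\}.
\]
By (\ref{hessian}) and the absence of tachyons, $\sca{\delta}{\cQ\delta}\ge0$ for every $\delta\in\mathcal N$, however large.

Every gauge orbit meets $\mathcal N$. To see this, take any $\phi$. Since $G$ is compact, the function $U\mapsto\mathrm{Im}\,\phi_0^\dagger U\phi$ has a maximum on $G$. Let $\phi_1=U\phi$ at this maximum. Then, for every $a$,
\[
0=\frac{d}{ds}\,\mathrm{Im}\,\phi_0^\dagger e^{isT^a}\phi_1\Big|_{s=0}=\sca{T^a\phi_0}{\phi_1},
\]
so $\phi_1\in\mathcal N$. Gauge invariance and (\ref{identity}) now give
\be
V(\phi)-V(\phi_0)=\sca{\phi_1}{\cQ\phi_1}+\frac12\left|D(\phi_1)-D_0\right|^2\ge0.
\ee
If $\phi$ is also a global minimum, both terms vanish. Then $D(\phi_1)=D_0$, and the stationarity condition for $\phi_1$ reads $\cQ\phi_1=0$. This proves (I).

We did not assume that $V$ is bounded from below, or that $\phi_0$ conserves CP or electric charge. In particular, a single stationary point without tachyons excludes every direction along which $V$ is unbounded from below.

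\subsection{A sum rule for the scalar masses}

Assume now that $\phi_0$ has no tachyons, and that $\sca{\phi}{A\phi}>0$ for all $\phi\ne0$ with $\phi^\dagger T^a\phi=0$ for every $a$. The gauge boson squared mass matrix is $2\sca{T^a\phi_0}{T^b\phi_0}$. Let $Z_1,\dots,Z_N$ be orthonormal eigenvectors of it which commute with $D_0$ in the Lie algebra and have masses $0<m_{Z_1}\le\dots\le m_{Z_N}$. The field directions
\[
n_j=\sqrt2\,T_{Z_j}\phi_0/m_{Z_j}
\]
are then orthonormal.

In the Appendix we show that there are vectors $\delta_j$ with
\be
\cQ\delta_j=0,\qquad 2\sca{T^a\phi_0}{\delta_j}=Z_j^a.\label{lemma}
\ee
By (\ref{hessian}), $\cM^2\delta_j=T_{Z_j}\phi_0$. So $n_j$ lies in the image of $\cM^2$ and is orthogonal to all massless scalars. Moreover, $\sca{T_{Z_l}\phi_0}{\delta_j}=\frac12Z_l\cdot Z_j$. Let $h_1,h_2,\dots$ be the massive scalar eigenstates in order of increasing mass. Expanding the last relation in this basis gives
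\be
\sum_i\frac{\sca{n_j}{h_i}\sca{h_i}{n_l}}{m^2_{h_i}}=
\begin{cases}1/m^2_{Z_j}, & j=l,\\ 0, & j\ne l.\end{cases}\label{sumrule}
\ee
Thus $\mathrm{diag}(1/m^2_{Z_j})$ is a principal submatrix of the inverse scalar squared mass matrix. By Cauchy's interlacing theorem, the $j$th largest eigenvalue of a symmetric matrix is at least that of a principal submatrix. We conclude:

\result{II}{Under these assumptions the sum rule (\ref{sumrule}) holds, and $m_{h_j}\le m_{Z_j}$ for $j=1,\dots,N$.}

The argument applies within any block of $\cM^2$ that contains the $n_j$. It involves the physical gauge boson masses and needs no hierarchy of scales. In the MSSM, (\ref{sumrule}) reduces to $s^2_{\alpha+\beta}/m_h^2+c^2_{\alpha+\beta}/m_H^2=1/m_Z^2$.

In the SUSYE331 the positivity assumption is (\ref{flat}). At the vacuum (\ref{vev}), $D_0$ and the generators of $Z$ and $Z'$ are diagonal. So the two lightest CP-even masses obey
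\be
m_{H^0_1}\le m_Z,\qquad m_{H^0_2}\le m_{Z'}.
\ee
The same reasoning holds for the reduced minimal model, whose Higgs potential differs only in the $\mathrm{U(1)}$ charges and coupling. This accounts for the upper limit seen numerically in \cite{ferreira}.

\section{\label{sector}Higgs sector of the SUSYE331}

From now on $x$, $y$ and $M$ denote the values at (\ref{vev}),
\be
x=-c_{2\beta}m_X^2,\qquad y=-c_{2\gamma}m_W^2,\qquad M=\mathrm{diag}(0,y,x).\label{xy}
\ee
The form $\sca{\phi}{\cQ\phi}$ is $V_2$ plus the linearization of (\ref{VD}) in the bilinears:
\begin{align*}
\sca{\phi}{\cQ\phi}=V_2+\sum_i\big[&(d_\chi-x+M_{ii})(|\chi_i|^2-|\bchi_i|^2)\\
&+(d_\rho-y+M_{ii})(|\rho_i|^2-|\brho_i|^2)\big],
\end{align*}
where $i=1,2,3$ labels the triplet components and
\be
d_\chi=h_W^2(2c_W^2x-y),\qquad d_\rho=h_W^2(2y-x).\label{d}
\ee
The condition $\cQ\phi_0=0$ is equivalent to
\be
\begin{aligned}
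a_\chi+d_\chi&=m^2_{A_2}c_\beta^2,& a_{\chi'}-d_\chi&=m^2_{A_2}s_\beta^2,& 2b_\chi&=m^2_{A_2}s_{2\beta},\\
a_\rho+d_\rho&=m^2_{A_1}c_\gamma^2,& a_{\rho'}-d_\rho&=m^2_{A_1}s_\gamma^2,& 2b_\rho&=m^2_{A_1}s_{2\gamma}.
\end{aligned}\label{stat}
\ee
By (\ref{bfb}), neither $c_{2\beta}$ nor $c_{2\gamma}$ vanishes. We may therefore use the coordinates
\be
\Pi_i^\chi=c_\beta\chi_i-s_\beta\bchi_i,\qquad P_i^\chi=s_\beta\chi_i-c_\beta\bchi_i,
\ee
and the analogous $\Pi_i^\rho,P_i^\rho$ with $\gamma$ in place of $\beta$. Since $|\Pi_i^\chi|^2-|P_i^\chi|^2=c_{2\beta}(|\chi_i|^2-|\bchi_i|^2)$, we obtain
\begin{align}
\sca{\phi}{\cQ\phi}=\sum_i\Big[&m^2_{A_2}|\Pi_i^\chi|^2+\frac{M_{ii}-x}{c_{2\beta}}\left(|\Pi_i^\chi|^2-|P_i^\chi|^2\right)\nonumber\\
&+m^2_{A_1}|\Pi_i^\rho|^2+\frac{M_{ii}-y}{c_{2\gamma}}\left(|\Pi_i^\rho|^2-|P_i^\rho|^2\right)\Big].\label{Q}
\end{align}

For the mass terms we use the same symbols for the fluctuations around (\ref{vev}). Put $p_\chi=\sqrt2\,\re P_3^\chi$ and $p_\rho=\sqrt2\,\re P_2^\rho$. To first order,
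\begin{gather*}
\delta M_{11}=0,\qquad \delta M_{22}=\delta y=gm_Wp_\rho,\qquad \delta M_{33}=\delta x=gm_Xp_\chi,\\
(\delta M_{12},\,\delta M_{13},\,\delta M_{23})=\frac g{\sqrt2}\left(m_WP_1^\rho,\ m_XP_1^\chi,\ m_XP_2^\chi+m_WP_3^{\rho*}\right).
\end{gather*}
The last term of (\ref{hessian}) is $V_D$ evaluated on these variations, namely
\begin{align}
&2h_W^2\left(c_W^2m_X^2p_\chi^2-m_Xm_Wp_\chi p_\rho+m_W^2p_\rho^2\right)\nonumber\\
&\qquad+m_W^2|P_1^\rho|^2+m_X^2|P_1^\chi|^2+|m_XP_2^\chi+m_WP_3^{\rho*}|^2.\label{DD}
\end{align}
The sum of (\ref{Q}) and (\ref{DD}) splits into the following blocks.

\subsection{Neutral Higgses}

The fields $\chi_1,\bchi_1$ and the imaginary parts of the components with VEVs give
\be
(m^2_{A_2}+m_X^2)|\Pi_1^\chi|^2+m^2_{A_2}(\mathrm{Im}\,\Pi_3^\chi)^2+m^2_{A_1}(\mathrm{Im}\,\Pi_2^\rho)^2.
\ee
These are the three CP-odd masses and the one exact CP-even mass of \cite{binh}.

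For the other four CP-even fields we take the orthonormal coordinates
\[
\sigma_\chi=\sqrt2\,\re(s_\beta\chi_3+c_\beta\bchi_3),\qquad \pi_\chi=\sqrt2\,\re\Pi_3^\chi,
\]
and the analogous $\sigma_\rho,\pi_\rho$. Then
\be
p_\chi=-c_{2\beta}\sigma_\chi+s_{2\beta}\pi_\chi,\qquad p_\rho=-c_{2\gamma}\sigma_\rho+s_{2\gamma}\pi_\rho,\label{p}
\ee
and the mass term is
\begin{gather}
2V_H=m^2_{A_2}\pi_\chi^2+m^2_{A_1}\pi_\rho^2+(p_\chi,p_\rho)\,\mathcal Z\,(p_\chi,p_\rho)^T,\label{VH}\\
\mathcal Z=2h_W^2\begin{pmatrix}2c_W^2m_X^2&-m_Xm_W\\-m_Xm_W&2m_W^2\end{pmatrix}.\nonumber
\end{gather}
Since $\det\mathcal Z=4h_W^2m_X^2m_W^2>0$, this block is positive definite.

\subsection{Charged Higgses}

The fields $\rho_1,\brho_1$ give $(m^2_{A_1}+m_W^2)|\Pi_1^\rho|^2$, the MSSM-like charged Higgs of \cite{binh}. For the remaining fields define
\be
r=\frac{c_{2\beta}}{c_{2\gamma}},\quad
R_\chi=m^2_{A_2}+m_X^2-\frac{m_W^2}{r},\quad
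R_\rho=m^2_{A_1}+m_W^2-rm_X^2.\label{R}
\ee
We have $(y-x)/c_{2\beta}=m_X^2-m_W^2/r$ and $(x-y)/c_{2\gamma}=m_W^2-rm_X^2$. The terms in $P_2^\chi$ and $P_3^\rho$ therefore combine into one square:
\be
V_C=R_\chi|\Pi_2^\chi|^2+R_\rho|\Pi_3^\rho|^2+\frac1r\left|m_WP_2^\chi+rm_XP_3^{\rho*}\right|^2.\label{VC}
\ee
The three linear forms are independent. So there is no tachyon exactly when $r>0$ and $R_\chi,R_\rho\ge0$, that is,
\be
\frac{m_W^2}{m^2_{A_2}+m_X^2}\le\frac{c_{2\beta}}{c_{2\gamma}}\le\frac{m^2_{A_1}+m_W^2}{m_X^2}.\label{window}
\ee
This is the local condition that \cite{binh} obtained from the sign of a determinant. When both inequalities are strict, the only massless fields are the eight Goldstone bosons.

\subsection{The ground state}

Result (I) turns this local condition into a global one.

\result{III}{A stationary point of the form (\ref{vev}) is a global minimum over all 24 real Higgs fields if and only if (\ref{window}) holds. If both inequalities are strict, it is the only local minimum up to gauge transformations.}

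Only uniqueness remains to be shown. The exchange $\chi\leftrightarrow\bchi$, $\rho\leftrightarrow\brho$ swaps primed and unprimed parameters, and $r>0$, so we may take $t_\beta,t_\gamma>1$. Then $x,y>0$. By (I), any local minimum is global and is gauge equivalent to some $\phi_1$ with $\cQ\phi_1=0$ and $D(\phi_1)=D_0$.

The form (\ref{Q}) is diagonal, so every coordinate with a nonzero coefficient vanishes at $\phi_1$. The coefficients of $|\Pi_i^\chi|^2$ are $m^2_{A_2}+m_X^2$, $R_\chi$ and $m^2_{A_2}$. Those of $|\Pi_i^\rho|^2$ are $m^2_{A_1}+m_W^2$, $m^2_{A_1}$ and $R_\rho$. Those of $|P_1^\chi|^2$ and $|P_1^\rho|^2$ are $-m_X^2$ and $-m_W^2$. Hence
\[
(\chi,\bchi)=(s_\beta z,\,c_\beta z),\qquad(\rho,\brho)=(s_\gamma z',\,c_\gamma z'),\qquad z_1=z'_1=0.
\]
The equality $D(\phi_1)=D_0$ fixes $2y-x$ and the traceless part of $M$, and $M_{11}=0$ fixes its trace. So $M$, $x$ and $y$ take the same values at $\phi_1$ as at (\ref{vev}). This fixes $|z|$ and $|z'|$, while $\tr M^2=x^2+y^2$ forces $z^\dagger z'=0$. Since $\mathrm{SU(3)}$ acts transitively on orthonormal pairs of vectors, $\phi_1$ is a gauge transform of (\ref{vev}). This proves (III).

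The criterion can be expressed through the Lagrangian parameters alone. Define
\[
G_\chi=\sqrt{m^4_{A_2}-4b_\chi^2},\qquad
\omega_\chi=\frac{G_\chi+a_\chi-a_{\chi'}}2,\qquad
\omega_{\chi'}=G_\chi-\omega_\chi,
\]
and likewise $G_\rho,\omega_\rho,\omega_{\rho'}$. For $t_\beta,t_\gamma>1$, Eqs.~(\ref{stat}) are equivalent to
\[
c_{2\beta}=-G_\chi/m^2_{A_2},\quad c_{2\gamma}=-G_\rho/m^2_{A_1},\quad d_\chi=-\omega_\chi,\quad d_\rho=-\omega_\rho .
\]
Solving (\ref{d}) gives
\be
x=-(2\omega_\chi+\omega_\rho),\qquad y=-(\omega_\chi+2c_W^2\omega_\rho).
\ee
By (\ref{xy}), the stationary point exists exactly when $x,y>0$. Furthermore, $|c_{2\beta}|R_\chi=G_\chi+x-y$ and $|c_{2\gamma}|R_\rho=G_\rho+y-x$. Therefore \emph{the potential has a ground state of the form (\ref{vev}) with $t_\beta,t_\gamma>1$ if and only if}
\be
\begin{aligned}
2\omega_\chi+\omega_\rho&<0,&\qquad \omega_{\chi'}+c_{2W}\,\omega_\rho&\ge0,\\
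\omega_\chi+2c_W^2\omega_\rho&<0,& \omega_\chi+\omega_{\rho'}+2s_W^2\omega_\rho&\ge0.
\end{aligned}\label{four}
\ee
The only other case, $t_\beta,t_\gamma<1$, follows by exchanging primed and unprimed quantities.

\section{\label{masses}Constraints on the Higgs masses}

In this section both inequalities in (\ref{window}) are strict. None of the bounds uses an expansion in $\epsilon$.

\subsection{CP-even neutral Higgses}

The squared mass matrix $\cM_H^2$ of (\ref{VH}) has a simple inverse. We have
\[
(\mathcal Z^{-1})_{11}=\frac1{m_X^2},\qquad(\mathcal Z^{-1})_{22}=\frac1{\bar m_Z^2},\qquad(\mathcal Z^{-1})_{12}=\frac1{2m_Xm_W}.
\]
Eq.~(\ref{p}) gives $\sigma_\chi=t_{2\beta}\pi_\chi-p_\chi/c_{2\beta}$, and similarly for $\sigma_\rho$. In the basis $(\sigma_\chi,\pi_\chi,\sigma_\rho,\pi_\rho)$ it follows that
\be
\cM_H^{-2}=\begin{pmatrix}K(m_X,m_{A_2},\beta)&\nu E\\ \nu E&K(\bar m_Z,m_{A_1},\gamma)\end{pmatrix},\label{inverse}
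\ee
where $E=\mathrm{diag}(1,0)$, $\nu=1/(2m_Xm_Wc_{2\beta}c_{2\gamma})$ and
\[
K(m,m_A,\theta)=\frac{E}{m^2c^2_{2\theta}}+\frac1{m_A^2}\begin{pmatrix}t^2_{2\theta}&t_{2\theta}\\t_{2\theta}&1\end{pmatrix}.
\]
As a check, the trace of (\ref{inverse}) agrees with the last two coefficients of the quartic equation in \cite{binh}.

The matrix $K^{-1}$ has trace $m^2+m_A^2$ and determinant $m^2m_A^2c^2_{2\theta}$, like the CP-even matrix of the MSSM. Its smaller eigenvalue is
\be
\ell^2=\frac12\left[m^2+m_A^2-\sqrt{(m^2+m_A^2)^2-4m^2m_A^2c^2_{2\theta}}\right].
\ee
The larger one is at least $\max(m^2,m_A^2)$, so $\ell\le\min(m,m_A)|c_{2\theta}|$. Let $\ell_\chi$ and $\ell_\rho$ be the values of $\ell$ for the upper and lower blocks of (\ref{inverse}).

The largest eigenvalue $1/m^2_{H^0_1}$ of (\ref{inverse}) is at least that of either diagonal block. In the other direction, split a unit vector as $v=v_\chi+v_\rho$. The triangle inequality for the norm defined by $\cM_H^{-2}$ gives
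\[
\sqrt{v^T\cM_H^{-2}v}\le\frac{|v_\chi|}{\ell_\chi}+\frac{|v_\rho|}{\ell_\rho}\le\sqrt{\frac1{\ell_\chi^2}+\frac1{\ell_\rho^2}} .
\]
Hence
\be
\frac{\ell_\chi\ell_\rho}{\sqrt{\ell_\chi^2+\ell_\rho^2}}\le m_{H^0_1}\le\min(\ell_\chi,\ell_\rho)\le\min\left(m_{A_2}|c_{2\beta}|,\ \bar m_Z|c_{2\gamma}|\right).\label{twosided}
\ee
The leading-order value $\bar m_Z|c_{2\gamma}|$ of \cite{binh} is thus an upper bound everywhere in parameter space. The two inner bounds in (\ref{twosided}) never differ by more than a factor $\sqrt2$. When $\ell_\chi$ is of order $m_X$, their relative difference is $\mathcal O(\epsilon)$.

\subsection{Charged Higgses}

The nonzero eigenvalues of a sum of squares of linear forms are those of the Gram matrix of the forms. The forms $\Pi$ and $P$ have unit length, and their overlap is $s_{2\beta}$ for $\chi$ and $s_{2\gamma}$ for $\rho$. So the three squared masses in (\ref{VC}) are the eigenvalues of
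\be
\Gamma=\begin{pmatrix}R_\chi&0&q_\chi\\0&R_\rho&q_\rho\\q_\chi&q_\rho&m_W^2/r+rm_X^2\end{pmatrix},\qquad
\begin{aligned}q_\chi&=\sqrt{R_\chi/r}\;m_Ws_{2\beta},\\ q_\rho&=\sqrt{rR_\rho}\;m_Xs_{2\gamma}.\end{aligned}
\ee
The Schur complement of the upper $2\times2$ block is
\[
\Sigma=\frac{m_W^2c^2_{2\beta}}r+rm_X^2c^2_{2\gamma}=rc^2_{2\gamma}m_Y^2 .
\]
Therefore $(\Gamma^{-1})_{33}=1/\Sigma$ and
\be
\tr\Gamma^{-1}=\frac1{R_\chi}+\frac1{R_\rho}+\frac1\Sigma\left(1+\frac{m_W^2s^2_{2\beta}}{rR_\chi}+\frac{rm_X^2s^2_{2\gamma}}{R_\rho}\right).\label{chsum}
\ee
The smallest eigenvalue $m_C^2$ of $\Gamma$ is at most $\Gamma_{22}$ and at most $1/(\Gamma^{-1})_{33}$, so
\be
m_C^2\le m^2_{A_1}+m_W^2-rm_X^2,\qquad m_C^2\le rc^2_{2\gamma}m_Y^2.\label{mC}
\ee
Eliminating $r$, we find
\be
\frac{m_C^2}{m^2_{A_1}+m_W^2}\le\frac{c^2_{2\gamma}m_Y^2}{m_X^2+c^2_{2\gamma}m_Y^2}\le\frac{1+\epsilon}{2+\epsilon}.
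\ee
The MSSM-like charged Higgs is never the lightest charged Higgs. For small $\epsilon$ there is always another one with at most about $1/\sqrt2$ of its mass.

\subsection{The scale of the soft parameters}

From (\ref{twosided}) we have $m_{H^0_1}\le m_{A_2}r|c_{2\gamma}|$. The first inequality in (\ref{mC}) bounds $r$ from above. Together they give
\be
m_{H^0_1}m_X^2\le|c_{2\gamma}|\,m_{A_2}\left(m^2_{A_1}+m_W^2-m_C^2\right).\label{soft}
\ee
We measure the soft scale by $m_S^2=\max(m^2_{A_2},\,m^2_{A_1}+m_W^2)$.

\result{IV}{The soft scale obeys $m_S\ge(m_{H^0_1}m_X^2)^{1/3}$, and the coefficient 1 cannot be increased. There are ground states with $m_S/m_X\to0$ in which $m_{H^0_1}\to\bar m_Z|c_{2\gamma}|$ while all other Higgs masses diverge.}

The inequality follows from (\ref{soft}). For the other statements, fix $m_W$, an angle $\gamma>\pi/4$ and a number $0<\eta<1$. Choose
\be
m^2_{A_2}=m^2_{A_1}+m_W^2=m_S^2,\qquad r=\eta\,\frac{m_S^2}{m_X^2},\label{family}
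\ee
and let $m_S\to\infty$ with $m_S/m_X\to0$. Eqs.~(\ref{stat}) define the corresponding Lagrangian parameters. Since $x=\eta|c_{2\gamma}|m_S^2$, all six parameters of $V_2$ are $\mathcal O(m_S^2)$. Once $\eta m_S^2>m_W^2$, we have
\[
R_\rho=(1-\eta)m_S^2,\quad R_\chi>m_S^2,\quad rR_\chi>\eta m_S^2-m_W^2,\quad \Sigma>\eta c^2_{2\gamma}m_S^2 .
\]
So the vacuum is the unique ground state by (III). Eq.~(\ref{chsum}) gives $\tr\Gamma^{-1}=\mathcal O(1/m_S^2)$, so all charged masses diverge. The CP-odd masses and the exact CP-even mass diverge as well.

Put $m_0=m_{A_2}|c_{2\beta}|=\eta|c_{2\gamma}|m_S^3/m_X^2$. The entries of (\ref{inverse}) that involve $\sigma_\chi$ are
\[
K_{11}=\frac{s^2_{2\beta}+m_S^2/m_X^2}{m_0^2},\qquad
K_{12}=-\frac{s_{2\beta}}{m_0m_S},\qquad
\nu=\frac{m_S/m_X}{2m_Wm_0|c_{2\gamma}|}.
\]
If $m_0$ stays bounded away from zero, then
\[
\cM_H^{-2}-\mathrm{diag}\left(\frac1{m_0^2},\ 0,\ \frac1{\bar m_Z^2c^2_{2\gamma}},\ 0\right)\to0.
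\]
First keep $m_0$ fixed below $\bar m_Z|c_{2\gamma}|$. Then $m_{H^0_1}\to m_0$ and $m_{H^0_1}m_X^2/m_S^3\to\eta|c_{2\gamma}|$, which can be made arbitrarily close to 1. Next take $m_S=m_W^{1/4}m_X^{3/4}$, so that $m_0\to\infty$. Then only $\sigma_\rho$, the Standard-Model-like state, remains light, and its mass tends to $\bar m_Z|c_{2\gamma}|$. This proves (IV).

The spectrum that \cite{binh} associated with soft parameters of order $m_X$ can therefore be realized throughout the range $(m_Wm_X^2)^{1/3}\ll m_S\ll m_X$. That work noticed that a small $|c_{2\beta}|$ permits a smaller $m_{A_1}$, but its two cases omit this range. The range requires tuning $2b_\chi$ close to $m^2_{A_2}$, so $m_S\sim m_X$ may still be preferred on grounds of naturalness.

\section{\label{loops}Corrections from top and exotic quark loops}

A mass of 125 GeV requires loop corrections. We use the approximation of \cite{ellis,binh}: the squarks have a common soft mass $\tilde m$, left-right mixing and $D$-terms are dropped from their masses, and Higgs masses are read from the second derivatives of the effective potential. We keep the exotic quarks $d'_2,d'_3$ as well as the top quark,
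\[
W\supset y_tQ_3\rho\,t^c+\kappa_2Q_2\chi\,d_2'^c+\kappa_3Q_3\chi\,d_3'^c ,
\]
with positive couplings. For arbitrary Higgs fields, the squared quark masses are the eigenvalues of
\[
F=\begin{pmatrix}y_t^2\rho^\dagger\rho&y_t\kappa_3\rho^\dagger\chi&0\\
y_t\kappa_3\chi^\dagger\rho&\kappa_3^2\chi^\dagger\chi&0\\0&0&\kappa_2^2\chi^\dagger\chi\end{pmatrix}.
\]
At the renormalization scale $\Lambda$ the one-loop potential is $\Delta V=\tr f(F)$, where
\[
f(s)=\frac3{16\pi^2}\left[(s+\tilde m^2)^2\left(\ln\frac{s+\tilde m^2}{\Lambda^2}-\frac32\right)-s^2\left(\ln\frac s{\Lambda^2}-\frac32\right)\right].
\]
This function is convex, since $f''(s)=\frac3{8\pi^2}\ln(1+\tilde m^2/s)>0$.

\subsection{Vacuum stability}

Let (\ref{vev}) be a stationary point of $V+\Delta V$. There $F$ is diagonal, with entries $F_i^0=m_t^2,m^2_{d'_3},m^2_{d'_2}$. The diagonal entries of a Hermitian matrix are averages of its eigenvalues with doubly stochastic weights. Convexity then gives
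\[
\tr f(F)\ge\sum_if(F_{ii})\ge\sum_i\left[f(F_i^0)+f'(F_i^0)(F_{ii}-F_i^0)\right].
\]
Up to a constant, the right-hand side only shifts $a_\rho$ and $a_\chi$. Thus
\be
V+\Delta V=\tilde V+\mathcal R+\mathrm{const},\qquad \mathcal R\ge0,\qquad\mathcal R(\phi_0)=0,
\ee
where $\tilde V$ is the tree-level potential with the shifted parameters. Since $\phi_0$ minimizes $\mathcal R$, it is also stationary for $\tilde V$. Applying (III) to $\tilde V$, we conclude:

\result{V}{If (\ref{window}) holds with $m^2_{A_1}=2b_\rho/s_{2\gamma}$ and $m^2_{A_2}=2b_\chi/s_{2\beta}$, then the stationary point (\ref{vev}) is a global minimum of $V+\Delta V$.}

\subsection{Mass of the lightest neutral Higgs}

The matrix $F$ stays diagonal along the four CP-even directions. So $\mathcal R$ adds to (\ref{VH}) the terms
\be
\Delta_t\left(\sigma_\rho+\pi_\rho/t_\gamma\right)^2+\Delta_d\left(\sigma_\chi+\pi_\chi/t_\beta\right)^2,
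\ee
with
\[
\Delta_t=\frac{3g^2m_t^4}{8\pi^2m_W^2}\ln\left(1+\frac{\tilde m^2}{m_t^2}\right),\qquad
\Delta_d=\sum_{\alpha=2,3}\frac{3g^2m^4_{d'_\alpha}}{8\pi^2m_X^2}\ln\left(1+\frac{\tilde m^2}{m^2_{d'_\alpha}}\right).
\]
We take a trial vector with $\sigma_\rho=1$ and $\pi_\rho=0$, and minimize over its $\chi$ components. Its length is at least 1, so the minimum is an upper bound on $m^2_{H^0_1}$.

Put $\tau=\sigma_\chi+\pi_\chi/t_\beta$, so that $p_\chi=-c_{2\beta}\tau+\pi_\chi/t_\beta$. At fixed $p_\chi$ the minimum of $m^2_{A_2}\pi_\chi^2+\Delta_d\tau^2$ is $\Delta_\chi p_\chi^2$, where
\be
\frac1{\Delta_\chi}=\frac{c^2_{2\beta}}{\Delta_d}+\frac1{t_\beta^2m^2_{A_2}}.
\ee
It remains to minimize
\[
(\bar m^2_{Z'}+\Delta_\chi)p_\chi^2+4h_W^2m_Xm_Wc_{2\gamma}p_\chi+4h_W^2m_W^2c^2_{2\gamma}+\Delta_t
\]
over $p_\chi$. With $4c_W^2h_W^2=1+h_W^2$ the result is
\be
m^2_{H^0_1}\le\bar m_Z^2c^2_{2\gamma}\left(1+\frac{h_W^2\,\Delta_\chi}{\bar m^2_{Z'}+\Delta_\chi}\right)+\Delta_t.\label{loopmass}
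\ee

The bound is reached in the decoupling limit, where the angles are fixed and $m^2_{A_1}$, $m^2_{A_2}$ and $\Delta_d$ are of order $m_X^2$. In that limit the block of $(\sigma_\chi,\pi_\chi,\pi_\rho)$ is positive definite and of order $m_X^2$. The field $\sigma_\rho$ mixes with the first two fields at order $m_Wm_X$, and with $\pi_\rho$ only at order $m_W^2+\Delta_t$. Eliminating the heavy block therefore reproduces the minimization above, and (\ref{loopmass}) is an equality up to terms of order $(m_W^2+\Delta_t)^2/m_X^2$.

Hence the exotic loops do raise the light Higgs mass, as suggested in \cite{binh}, and the effect persists for $m_X\to\infty$. It is an instance of non-decoupling $D$-terms \cite{batra}: the loop-induced quartic coupling prevents $\chi$ from cancelling the extra $D$-term. The first term of (\ref{loopmass}) stays below $4h_W^2m_W^2c^2_{2\gamma}\simeq(112\ \mathrm{GeV})^2c^2_{2\gamma}$.

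As an illustration, take large $t_\beta$ and $t_\gamma$, $\kappa_2=\kappa_3=1$, $\tilde m=m_{d'}$, $g^2=0.425$ and $s_W^2=0.231$. Then $\Delta_\chi\simeq3m_X^2\ln2/(\pi^2g^2)\simeq0.50\,m_X^2$ and $\bar m^2_{Z'}\simeq1.48\,m_X^2$. The new contribution is about $(32\ \mathrm{GeV})^2$, enough to move the mass from 121 to 125 GeV. A precise prediction would need the squark mixing, the $D$-terms and the higher loops omitted here.

\section{Conclusion}

A scalar potential built from $D$-terms and quadratic terms has no false vacuum, whatever the gauge group and the Higgs representation. For such models the absence of tachyons is a complete test of tree-level stability in the Higgs directions. When the quadratic terms are positive on the $D$-flat directions, the sum rule (\ref{sumrule}) also bounds the scalar masses by those of the gauge bosons that commute with the $D$-term VEV.

In the SUSYE331 the desired vacuum is the ground state exactly when (\ref{four}), or its mirror image, holds. The lightest CP-even mass lies in the interval (\ref{twosided}), and the MSSM-like charged Higgs always has a lighter charged partner. At tree level the soft scale can be as low as $(m_{H^0_1}m_X^2)^{1/3}$ asymptotically, and no lower. In the leading one-loop approximation the vacuum remains absolutely stable, and the exotic quarks increase the light Higgs mass according to (\ref{loopmass}).

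\appendix
\section{Existence of the vectors $\delta_j$}

We prove (\ref{lemma}). All operators are regarded as real-linear maps of $\mathbb R^{2n}$. Put $L=i\cQ=iA+iT_{D_0}$. The operator $iA$ commutes with every $iT^a$.

We first show that
\be
\ker L\cap\mathrm{im}\,L=0.\label{semisimple}
\ee
Let $\Omega(u,v)=\sca{iu}{v}$, which is a symplectic form. For a symmetric operator $S$ and $B=iS$ we have
\[
\Omega(u,Bv)=\sca{u}{Sv}=-\Omega(Bu,v).
\]
So $iA$ and the $iT^a$ belong to the symplectic Lie algebra. Let $J$ be the nilpotent part in the Jordan decomposition of $iA$. It is a polynomial in $iA$, and it belongs to the same Lie algebra \cite{humphreys}.

Suppose $J\ne0$. Choose $q\ge1$ with $J^q\ne0=J^{q+1}$, and a vector $\phi=J^qu\ne0$. Both $B=iA$ and $B=iT^a$ commute with $J$, so
\[
\Omega(\phi,B\phi)=(-1)^q\,\Omega(u,J^{2q}Bu)=0.
\]
Thus $\phi^\dagger T^a\phi=0$ for all $a$ and $\sca{\phi}{A\phi}=0$, contrary to the positivity assumption. Hence $iA$ is diagonalizable over $\mathbb C$. So is the antisymmetric operator $iT_{D_0}$, and the two commute. Their sum $L$ is diagonalizable, and (\ref{semisimple}) follows.

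Next let $C$ be the adjoint action of $D_0$ on the Lie algebra, normalized so that $T_{C\zeta}=i[T_{D_0},T_\zeta]$. It is antisymmetric, so every $\xi$ can be written as $\xi=\xi_0+C\zeta$ with $C\xi_0=0$. Since $L\phi_0=0$,
\be
L(iT_\zeta\phi_0)=[iT_{D_0},iT_\zeta]\phi_0=iT_{C\zeta}\phi_0.\label{intertwine}
\ee

Suppose that (\ref{lemma}) has no solution for some $j$. Then $Z_j$ is not in the image of the linear map $\delta\mapsto2\sca{T^a\phi_0}{\delta}$ defined on $\ker\cQ$. So there is a $\xi$ orthogonal to this image with $\xi\cdot Z_j\ne0$. For this $\xi$ the vector $T_\xi\phi_0$ is orthogonal to $\ker\cQ$. Because $\cQ$ is symmetric, this means $iT_\xi\phi_0\in\mathrm{im}\,L$.

Write $\xi=\xi_0+C\zeta$ as above. By (\ref{intertwine}), the vector $iT_{\xi_0}\phi_0=iT_\xi\phi_0-iT_{C\zeta}\phi_0$ lies both in $\mathrm{im}\,L$ and in $\ker L$. It vanishes by (\ref{semisimple}). So $\xi_0$ is a null vector of the gauge boson mass matrix and is orthogonal to the massive state $Z_j$. Also $Z_j\cdot C\zeta=-(CZ_j)\cdot\zeta=0$, because $Z_j$ commutes with $D_0$. Hence $\xi\cdot Z_j=0$, a contradiction. This proves (\ref{lemma}).

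\end{document}
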